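\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DY}{\mathrm{DY}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\rk}{\mathcal{R}}
\allowdisplaybreaks

\title{Threshold resummation beyond leading power\\ for $t\bar tW$ hadroproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Mellin space resummation for $t\bar tW$ production at the invariant mass threshold to next-to-leading power. To all orders in $\alpha_S$ and with full color dependence, we obtain the three highest logarithms of the quark-gluon channel and the highest power-suppressed logarithm of the quark-antiquark channel.
\end{abstract}

\section{Introduction}

The process $pp\to t\bar tW$ is one of the main Standard Model sources of same-sign lepton pairs at the LHC, and it limits the precision of $t\bar tH$ and four-top analyses. The rates measured by ATLAS and CMS have tended to lie above the predictions \cite{exp}, which gives a reason to study the higher orders that these predictions omit.

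The QCD corrections are known at NLO \cite{nlo} and at NNLO \cite{Buonocore}, where the two-loop amplitude has recently been computed at leading color \cite{Becchetti}. Kulesza, Motyka, Schwartl\"ander, Stebel and Theeuwes \cite{source} resummed the soft gluon logarithms at NLL accuracy and included the non-logarithmic ${\cal O}(\alpha_S)$ terms. Results at NNLL \cite{nnll} and approximate N$^3$LO \cite{Kidonakis} are available, and so is the two-loop soft function \cite{soft2}. All these threshold calculations work at leading power (LP) in the Mellin variable $N$, where only quark-antiquark annihilation contributes. The quark-gluon channel starts at next-to-leading power (NLP), i.e.\ at order $1/N$, and enters them only through the matching to fixed order.

All-order results at NLP exist for simpler processes. For Drell-Yan (DY) and Higgs boson production the leading logarithms are known in the diagonal channels \cite{diagLL} and in the quark-gluon channel \cite{LoPresti,vBVW}. Lo Presti, Almasy and Vogt \cite{LoPresti} pointed out that their method cannot determine the second logarithm without further information. A bare factorization formula for the quark-gluon channel of DY was derived in \cite{BJV}, and its soft function was renormalized in \cite{softren}. Three logarithms are known for the off-diagonal splitting functions and for deep-inelastic scattering \cite{Vogt,ASV,ALV}, whose endpoint factorization is studied in \cite{Beneke20,Beneke26}. For colored final states, NLP effects have been analyzed at NLO \cite{vBBLW} and through the choice of threshold variable \cite{vBB}.

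In this paper we determine the terms $\alpha_S^n\ln^mN/N$ with $m=2n-1$, $2n-2$ and $2n-3$ in the channel $qg\to t\bar tW+X$, for all $n$. To our knowledge this channel has not been resummed before, and the second and third logarithms are new even for DY. We also obtain the terms with $m=2n-1$ in the quark-antiquark channel. The idea of fixing large-$N$ logarithms through pole cancellation in $d$ dimensions is due to Vogt and collaborators \cite{Vogt,ASV,LoPresti}, and was formulated in terms of momentum regions in \cite{Beneke20}. Our new step is to apply it to ratios of cross sections. The lowest regions, or all hard loops, cancel in these ratios, so that fewer unknowns remain. The results are analytic, and we do not compute hadronic cross sections.

\section{Resummation at next-to-leading power}

We study the limit $z=Q^2/\hat s\to1$, where $Q$ is the invariant mass of the $t\bar tW$ system. The other variables of this system, denoted by $\Omega$, are defined in its Collins-Soper frame, with the overall azimuth integrated out. We keep $Q$, $\Omega$ and the masses fixed, at nonzero relative velocity of the top quarks. The coefficient functions are defined by
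\begin{equation}
\frac{\dd\hat\sigma_{ij}}{\dd Q^2\dd\Omega}=\frac{\sigma_0(Q^2,\Omega)}{\hat s}\,C_{ij}(z),\qquad
C_{ij}(N)=\int_0^1\dd z\,z^{N-1}C_{ij}(z),
\end{equation}
with $C_{q\bar q}(N)=1$ at lowest order. Here $q\bar q$ stands for a given flavor pair $q\bar q'$, and $qg$ for $qg\to t\bar tWq'$ with the same CKM factor. The channel $g\bar q'$ is treated in the same way.

We use the $\overline{\rm MS}$ scheme in $d=4-2\ep$ dimensions, with $n_f$ massless flavors and $\mu=\mu_R=\mu_F=Q$ unless stated otherwise. We abbreviate $a=\alpha_S(\mu)/4\pi$, $\bar N=Ne^{\gamma_E}$, $L=\ln\bar N$ and
\begin{equation}
c=4(C_A-C_F),\quad b=3C_F,\quad \beta_0=\tfrac{11}3C_A-\tfrac23n_f,\quad
K=\left(\tfrac{67}9-2\zeta_2\right)C_A-\tfrac{10}9n_f .
\end{equation}
To count logarithms we give the monomial $a^nL^m\ep^k$ the \emph{rank} $2n-m+k$, and write $\rk_j$ for any series whose terms all have rank at least $j$. Ranks add in products. The three highest logarithms of $NC_{qg}$ have ranks 1, 2 and 3.

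At leading power, $C_{q\bar q}$ is given by the usual product ${\rm Tr}[\mathbf{HS}]\Delta_q\Delta_{\bar q}$ of hard, soft and initial state factors \cite{KOS,source}, normalized to the Born term. Its expansion reads
\begin{equation}
\ln C^{\LP}_{q\bar q}=8C_Fa(1+Ka)L^2+\left(\tfrac{16}3C_F\beta_0a^2L^3+s_1aL\right)(1+\beta_0aL)+s_2a^2L^2+ha+\rk_3 .
\label{LP}
\end{equation}
Here $h(Q,\Omega)$ is the complete ${\cal O}(a)$ constant. Since the Born amplitude is a pure color octet, $s_1=-8\,{\rm Re}\,\Gamma_{\bf88}$ and $s_2=32\,\Gamma_{\bf18}\Gamma_{\bf81}$, where $(\alpha_S/\pi)\Gamma$ is the one-loop soft anomalous dimension matrix in the singlet-octet basis \cite{KMST}.

We will show that, up to terms of order $1/N^2$,
\begin{align}
C_{qg}&=\frac1N\left[\kappa(a,L)\,C^{\LP}_{q\bar q}+\rk_4\right],\label{main}\\
C_{q\bar q}&=C^{\LP}_{q\bar q}+\frac1N\left[8C_FaL\,C^{\LP}_{q\bar q}+\rk_2\right],\label{diag}
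\end{align}
where $\kappa=NC^\DY_{qg}/C^{\DY,\LP}_{q\bar q}$ does not depend on the final state. We will then compute $\kappa$ through rank 3. The derivation takes as given three standard tools of perturbative QCD: mass factorization, the expansion by regions \cite{BS}, and the power counting of soft-collinear effective theory.

Mass factorization relates the unfactorized cross sections $F_{ij}$ to finite $d$-dimensional coefficient functions. Through order $1/N$,
\begin{equation}
F_{q\bar q}=C_{q\bar q}Z_{qq}^2,\qquad
F_{qg}=C_{qg}Z_{qq}Z_{gg}+C_{q\bar q}Z_{qq}Z_{qg},\qquad \frac{\dd Z}{\dd\ln\mu^2}=PZ .
\label{mf}
\end{equation}
We form the ratios $R=NF_{qg}/F_{q\bar q}$ and $r=NC_{qg}/C_{q\bar q}$, dropping their $1/N$ corrections, so that $r^\DY=\kappa$. For both $t\bar tW$ and DY they obey
\begin{equation}
R=N\frac{Z_{qg}}{Z_{qq}}+\frac{Z_{gg}}{Z_{qq}}\,r,\qquad
\frac{\dd r}{\dd\ln\mu^2}=(AL-B)\,r-p .
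\label{ratio}
\end{equation}
The second equation follows from the first because $R$ is independent of $\mu$. We have written $P_{qg}=p/N$ for a single quark species, and used the large-$N$ form \cite{Korchemsky,VMV}
\begin{equation}
P_{qq}-P_{gg}=AL-B,\qquad A=ca(1+Ka)+{\cal O}(a^3),\qquad B=(\beta_0-b)a+{\cal O}(a^2).
\end{equation}

The regions are hard, collinear and soft, with virtualities $Q^2$, $\mu_c^2=Q^2/\bar N$ and $\mu_s^2=Q^2/\bar N^2$. The masses $m_t$ and $m_W$ are hard scales, so the top quarks add no collinear region. Let $a_0$ be the bare coupling, normalized as $a=a_0\mu^{-2\ep}+{\cal O}(a_0^2)$. Each collinear loop carries a factor $x$, and each soft loop or real emission a factor $y$, where
\begin{equation}
x=a_0\mu_c^{-2\ep}=a_0Q^{-2\ep}e^{\ep L},\qquad y=a_0\mu_s^{-2\ep}=a_0Q^{-2\ep}e^{2\ep L}.
\end{equation}
All real radiation is soft, and collinear loops are scaleless unless a soft momentum enters them. Every term of order $1/N$ therefore contains at least one power of $y$.

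We say that a series in $a$ has \emph{type} $j_0$ if its coefficient of $a^n$ is a linear combination of $e^{j\ep L}$ with $j_0\le j\le2n$, the coefficients being $L$-independent Laurent series in $\ep$. Thus $F^{\LP}_{q\bar q}$ and its inverse have type 0, and the $1/N$ terms of $F_{ij}$ have type 2. Multiplication by a series of type 0 preserves the type.

The cancellation of poles constrains such sums. With $E(\tau)=(e^{\ep\tau}-1)/\ep$, any sum over $m+1$ consecutive exponents can be written as
\begin{equation}
\sum_{j=j_0}^{j_0+m}t_j(\ep)\,e^{j\ep L}=e^{j_0\ep L}\sum_{i=0}^mg_i(\ep)\,E(L)^i .
\label{lemma}
\end{equation}
If this sum is finite at $\ep=0$ for all $L$, then every $g_i$ is regular at $\ep=0$. Otherwise, since $E(L)=L+{\cal O}(\ep)$, the highest pole among the $g_i$ would multiply a nonzero polynomial in $L$. Taking $m=2n-j_0$, we conclude that
\begin{equation}
\text{a finite series of type $j_0$ is $\rk_{j_0}$.}
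\label{count}
\end{equation}

To apply this to (\ref{ratio}) we need a series of type 0 with the same poles as $Z_{gg}/Z_{qq}$. Using the $d$-dimensional running coupling $a(\nu)$, as in \cite{MS}, we have
\begin{equation}
\ln\frac{Z_{gg}}{Z_{qq}}=\int_{\mu^2}^\infty\frac{\dd\nu^2}{\nu^2}\,\big[A(a(\nu))L-B(a(\nu))\big],
\end{equation}
and we define
\begin{equation}
\ln G=\int_{\mu_s^2}^{\mu_c^2}\frac{\dd\lambda^2}{\lambda^2}\int_{\lambda^2}^\infty\frac{\dd\nu^2}{\nu^2}A(a(\nu))-\int_{\mu_s^2}^\infty\frac{\dd\nu^2}{\nu^2}B(a(\nu))
=c\,\frac{y-x}{\ep^2}-(\beta_0-b)\frac y\ep+{\cal O}(a_0^2).
\label{G}
\end{equation}
The integrals are done order by order in $a_0$ for $\ep>0$, so $G$ is a power series in $x$ and $y$. Because $\ln(\mu_c^2/\mu_s^2)=L$, the logarithm of
\begin{equation}
\Phi=G\,Z_{qq}/Z_{gg}
\end{equation}
is given by the integrals in (\ref{G}) with $\infty$ replaced by $\mu^2$. Hence $\Phi$ is finite, and $\Phi=\rk_0$.

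We next compute the part of $R$ that is linear in $y$. It comes from the emission of one soft quark of momentum $k$, with any number of hard and collinear loops and no soft loop. At this power the amplitude is an LP hard operator with one insertion of the Lagrangian ${\cal L}^{(1)}_{\xi q}$, which couples a soft quark to collinear fields. Hard operators that contain the soft quark field are suppressed further. This is the argument given for DY in \cite{BJV}, where it is shown that $F^\DY_{qg}$ is the LP hard function times a convolution of collinear and soft functions.

The same power counting holds for $t\bar tW$, because the top quarks couple to soft fields only through gluonic Wilson lines at this order. An insertion on the incoming quark leg would leave the hard process $gg\to t\bar tW$, which violates charge conservation. Only the conversion of the incoming gluon, of momentum $p_2$, into $\bar q'$ remains. Collinear loops multiply its tree amplitude by the scalar function \cite{BJV,LNSW}
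\begin{equation}
D(t)=1+a_0t^{-\ep}(C_F-C_A)\left(\frac2{\ep^2}-1-\zeta_2+{\cal O}(\ep)\right)+{\cal O}(a_0^2),\qquad t=2p_2\cdot k,
\end{equation}
which is real and does not depend on the hard process. Summing over the spin and color of the soft quark and averaging over the initial state gives
\begin{equation}
\overline{|{\cal M}_{qg}|^2}=\frac{g_0^2\,D(t)^2}{t}\;\overline{|{\cal M}_{q\bar q}|^2},
\end{equation}
where ${\cal M}_{q\bar q}$ is the all-order virtual amplitude. This amplitude cancels in $R$. We write $D^2=\sum_ld_l(a_0t^{-\ep})^l$ and $t=Q^2(1-z)\xi$, with $\xi=(1-\cos\theta)/2$ for emission angle $\theta$. At large $N$,
\begin{align}
R\big|_{y^1}&=\frac{Na_0Q^{-2\ep}e^{\ep\gamma_E}}{\Gamma(1-\ep)}\int_0^1\dd z\,z^{N-1}(1-z)^{-2\ep}\int_0^1\dd\xi\,\xi^{-1-\ep}(1-\xi)^{-\ep}D(t)^2\nonumber\\
&=y\sum_{l\ge0}d_l\,x^l\,e^{-(l+1)\ep\gamma_E}\,\Gamma\big(-(l+1)\ep\big).
\label{R1}
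\end{align}

Equation (\ref{R1}) holds for $t\bar tW$ and for DY. Every term of $R-R^\DY$ thus contains $y^2$, and the difference has type 4. By (\ref{ratio}),
\begin{equation}
\frac{R-R^\DY}{G}=\frac{r-\kappa}{\Phi}.
\end{equation}
The left side has type 4 and the right side is finite. From (\ref{count}) we get $r-\kappa=\rk_4$, which is (\ref{main}).

In the diagonal channel, (\ref{mf}) shows that $F_{q\bar q}/F^\DY_{q\bar q}=C_{q\bar q}/C^\DY_{q\bar q}=\rho_0+\rho_1/N$ is finite. Since $\rho_0$ has type 0 and $\rho_1$ has type 2, we have $\rho_0=\rk_0$ and $\rho_1=\rk_2$. Multiplying by the known DY result $C^\DY_{q\bar q}=(1+8C_FaL/N)\,C^{\DY,\LP}_{q\bar q}+\rk_2/N$ \cite{diagLL} gives (\ref{diag}).

It remains to compute $\kappa$. By the factorization of \cite{BJV}, the hard function cancels completely in $R^\DY$. This ratio is therefore a power series in $x$ and $y$ alone, and it is divisible by $y$. This supplies the information that was missing in \cite{LoPresti}. We remove the $Q$-independent term $Z_{qg}/Z_{qq}$ in (\ref{ratio}) by differentiating at fixed $\mu$, as one does for physical evolution kernels \cite{SMVV}:
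\begin{equation}
w\equiv\frac1G\frac{\partial R^\DY}{\partial\ln Q^2}=\frac1\Phi\frac{\partial\kappa}{\partial\ln Q^2}.
\label{w}
\end{equation}
The second form shows that $w$ is finite.

Let $a_c=a(\mu_c)$ and $a_s=a(\mu_s)$. As $a_s=y+{\cal O}(y^2)$, the quotient $w/a_s$ is again a finite power series in $x$ and $y$. We expand it in $a_c$. The series for $x$ in terms of $a_c$ does not involve $L$, and $y=xe^{\ep L}$. The coefficient of $a_c^n$ therefore contains only the exponents $j=0,\dots,n$, and (\ref{lemma}) gives
\begin{equation}
\frac w{a_s}=\sum_{n\ge0}a_c^n\sum_{i=0}^nw_{ni}(\ep)E(L)^i
\label{wgen}
\end{equation}
with regular $w_{ni}$. The term $(n,i)$ has rank at least $2n-i\ge n$. Through rank 2 we need only $w_{00}$, $w_{11}$ to order $\ep$, and the two numbers $u=w_{10}(0)$ and $v=w_{22}(0)$.

The $y^0$ part of (\ref{wgen}) is obtained by replacing $E(L)$ by $-1/\ep$. It also follows from (\ref{G}), (\ref{R1}) and (\ref{w}). With $d_1=-c/\ep^2+c(1+\zeta_2)/2+{\cal O}(\ep)$, the comparison at orders $a_c^0$ and $a_c^1$ gives
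\begin{align}
w_{00}&=e^{-\ep\gamma_E}\Gamma(1-\ep)=1+\tfrac12\zeta_2\ep^2+{\cal O}(\ep^3),\nonumber\\
w_{10}-\frac{w_{11}}\ep&=d_1e^{-2\ep\gamma_E}\Gamma(1-2\ep)+\frac c{\ep^2}\,w_{00}=\eta+{\cal O}(\ep),\qquad \eta=c\left(\tfrac12-\zeta_2\right).
\end{align}
Hence $w_{11}=(u-\eta)\ep+{\cal O}(\ep^2)$.

We can now evaluate $f\equiv\Phi w$ at $\mu=Q$. At $\nu^2=Q^2e^{-\tau}$ the one-loop coupling is $a(\nu)=ae^{\ep\tau}/[1-\beta_0aE(\tau)]$. Higher-loop running and the omitted terms of $A$ and $B$ enter $\ln(f/a)$ at rank 3 or higher. We find
\begin{align}
f&=a\exp\left[2\ep L+\tfrac12\zeta_2\ep^2+aX_1+a^2X_2+a^3X_3\right]+\rk_5,\label{f}\\
X_1&=c\int_L^{2L}\!\dd\tau\,E(\tau)+bE(2L)+\eta\,e^{\ep L}+(u-\eta)\,e^{2\ep L},\nonumber\\
X_2&=c\int_L^{2L}\!\dd\tau\left[KE(\tau)+\tfrac12(\beta_0+\ep K)E(\tau)^2\right]+\tfrac12b\beta_0E(2L)^2+v\,e^{2\ep L}E(L)^2,\nonumber\\
X_3&=\tfrac13c\beta_0^2\int_L^{2L}\!\dd\tau\,E(\tau)^3.\nonumber
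\end{align}

The function $\kappa$ depends on $\mu$ only through $a$ and $Q^2/\mu^2$. Using $\dd a/\dd\ln\mu^2=-\ep a-\beta_0a^2-\dots$, equations (\ref{ratio}) and (\ref{w}) combine to
\begin{equation}
p=f+\left[AL-B+(\ep a+\beta_0a^2+\dots)\,\partial_a\right]\kappa .
\label{ode}
\end{equation}
Through rank 4, the coefficients of $a^n$ therefore satisfy
\begin{equation}
p_n-n\ep\,\kappa_n=f_n+\left[cL+b+(n-2)\beta_0\right]\kappa_{n-1}+cKL\,\kappa_{n-2},\qquad \kappa_0=\kappa_{-1}=0 .
\label{rec}
\end{equation}
In the $\overline{\rm MS}$ scheme $p_n$ does not depend on $\ep$, while $\kappa_n$ is regular. At each step the value of the right side at $\ep=0$ is thus $p_n$, and the remainder gives $\kappa_n$. This determines $\kappa$ through rank 3, to all orders, in terms of $u$ and $v$.

For the first steps we expand (\ref{f}), keeping only the required ranks:
\begin{align}
f_1={}&e^{2\ep L}\left(1+\tfrac12\zeta_2\ep^2\right),\nonumber\\
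f_2={}&\tfrac32cL^2+2bL+u+\ep\left[\tfrac{25}6cL^3+6bL^2+(4u-\eta)L\right]\nonumber\\
&+\ep^2\left[\tfrac{143}{24}cL^4+\tfrac{28}3bL^3+\left(8u-\tfrac72\eta+\tfrac34\zeta_2c\right)L^2\right]+{\cal O}(\ep^3),\nonumber\\
f_3={}&\tfrac98c^2L^4+c\left(3b+\tfrac76\beta_0\right)L^3+\left[2b(b+\beta_0)+\tfrac32c(u+K)+v\right]L^2\nonumber\\
&+\ep\Big\{4c^2L^5+c\left(\tfrac{34}3b+\tfrac{101}{24}\beta_0\right)L^4\nonumber\\
&\qquad+\left[8b(b+\beta_0)+c\left(\tfrac{43}6u-\tfrac32\eta+\tfrac{16}3K\right)+5v\right]L^3\Big\}+{\cal O}(\ep^2).
\end{align}
The recursion gives $p_1=1$ and
\begin{align}
\kappa_1={}&-2L-\ep\left(2L^2+\tfrac12\zeta_2\right)-\ep^2\left(\tfrac43L^3+\zeta_2L\right)+{\cal O}(\ep^3),\nonumber\\
p_2={}&-\tfrac12cL^2+u,\nonumber\\
\kappa_2={}&-\tfrac{13}{12}cL^3-2bL^2-\left[2u-\tfrac14c(1-\zeta_2)\right]L\nonumber\\
&-\ep\left[\tfrac{37}{16}cL^4+4bL^3+\left(4u-\tfrac18c(7-13\zeta_2)\right)L^2\right]+{\cal O}(\ep^2),\nonumber\\
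p_3={}&\tfrac1{24}c^2L^4+\tfrac1{12}c(\beta_0-b)L^3+\left[v-\tfrac12c(u+K)+\tfrac14c^2(1-\zeta_2)\right]L^2 .
\label{low}
\end{align}

We fix $u$ and $v$ from the exact two- and three-loop splitting functions \cite{FP,VMV}. With $\ell=\ln(1-z)$, their limit for $z\to1$ is
\begin{align}
P_{qg}(z)\to{}&a+a^2\left[-2(C_A-C_F)\ell^2+(5-4\zeta_2)C_F+2(1+\zeta_2)C_A\right]\nonumber\\
&+a^3(C_A-C_F)\Big\{\tfrac23(C_A-C_F)\ell^4-\tfrac13(\beta_0-3C_F)\ell^3\nonumber\\
&\qquad+\left[\left(4\zeta_2-\tfrac{134}9\right)C_A+(4\zeta_2-14)C_F+\tfrac{20}9n_f\right]\ell^2\Big\}+{\cal O}(a^3\ell,a^4).
\end{align}
The Mellin transform of $(-\ell)^m$ is $[L^m+\frac12m(m-1)\zeta_2L^{m-2}+\dots]/N$. The two highest logarithms of $p_2$ and $p_3$ in (\ref{low}) agree with this expression without any adjustment. The third ones give
\begin{equation}
u=2C_A+(5-2\zeta_2)C_F,\qquad v=\tfrac12\zeta_2c^2,
\label{uv}
\end{equation}
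which completes the determination of $\kappa$.

\section{Analytic results}

At $\ep=0$, equation (\ref{ode}) reads $(cL+{\cal D}+cKaL)\,\kappa=(p-f)/a+\rk_3$, with ${\cal D}=\beta_0a\partial_a+b-\beta_0$. Inverting the operator rank by rank and using (\ref{main}), we obtain the resummed quark-gluon coefficient function for $t\bar tW$ production,
\begin{equation}
\boxed{\;NC_{qg}=\frac{C^{\LP}_{q\bar q}}{cL}\left[1-Ka-\frac{\cal D}{cL}+\frac{{\cal D}^2}{c^2L^2}\right]\left(\frac pa-e^X\right)+\rk_4\;}
\label{final}
\end{equation}
where
\begin{align}
X={}&a\left(\tfrac32cL^2+2bL+u\right)+a^2\left[\tfrac76c\beta_0L^3+\left(\tfrac32cK+2b\beta_0+\tfrac12\zeta_2c^2\right)L^2\right]+\tfrac54c\beta_0^2a^3L^4 .
\end{align}
The three highest logarithms of $p=NP_{qg}$ are generated by (\ref{rec}). They were first obtained in \cite{Vogt,ASV}, and closed forms can be found there and in \cite{ALV}. The highest is $p=a\,{\cal B}_0(caL^2)$, where ${\cal B}_0(x)=\sum_nB_nx^n/(n!)^2$ and $B_n$ are the Bernoulli numbers, with $B_1=-\frac12$. The dependence on $\mu$ follows from (\ref{ratio}).

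All dependence on the masses, on the kinematics and on the color of the top quarks is contained in the factor $C^{\LP}_{q\bar q}$. This factor is needed only through rank 2, which is NLL accuracy together with the ${\cal O}(\alpha_S)$ constant. No process-specific input beyond that of \cite{source} is required. To match (\ref{final}) to an NNLO calculation, one subtracts its expansion through $a^2$.

The first term beyond NNLO follows from the $n=3$ step of (\ref{rec}). At $\ep=0$,
\begin{align}
\kappa_3={}&-\tfrac9{16}c^2L^5-\tfrac1{144}c\,(241b+91\beta_0)L^4\nonumber\\
&-\left[\tfrac43b(b+\beta_0)+\tfrac{19}{18}cu+\tfrac{10}9cK+\tfrac1{24}c^2(1+19\zeta_2)\right]L^3 .
\label{k3}
\end{align}
Table~\ref{tab} lists the coefficients obtained by multiplying $\kappa$ with $C^{\LP}_{q\bar q}$ from (\ref{LP}). They comprise every logarithm of order $1/N$ at NNLO and the three highest at N$^3$LO.

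\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l}
order & term & coefficient in $NC_{qg}$\\\hline
NLO & $aL$ & $-2$\\\hline
 & $a^2L^3$ & $-\frac{257}9$\\
NNLO & $a^2L^2$ & $-8-2s_1$\\
 & $a^2L$ & $-\frac{71}3+\frac{11}3\zeta_2-2h$\\\hline
 & $a^3L^5$ & $-\frac{5827}{27}$\\
N$^3$LO & $a^3L^4$ & $-\frac{87901}{324}-\frac{257}9s_1$\\
 & $a^3L^3$ & $-\frac{215750}{243}+\frac{15806}{81}\zeta_2-\frac{257}9h-\frac{70}3s_1-s_1^2-2s_2$
\end{tabular}
\caption{Threshold logarithms of $qg\to t\bar tW+X$ for $N_c=3$, $n_f=5$ and $\mu=Q$. The one-loop quantities $s_1$, $s_2$ and $h$ are defined in (\ref{LP}).}
\label{tab}
\end{table}

Three comparisons test the calculation of $\kappa$ against results that were not used as input. First, the leading logarithms of (\ref{final}) are
\begin{equation}
NC_{qg}=\frac{e^{8C_FaL^2}{\cal B}_0(caL^2)-e^{(2C_F+6C_A)aL^2}}{4(C_A-C_F)L}+\rk_2,
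\end{equation}
which is the DY formula of \cite{LoPresti,vBVW}. Second, for DY one has $s_1=s_2=0$ and $h=16C_F(\zeta_2-1)$. Transformed to $z$ space, the $a^2$ term of (\ref{main}) then becomes
\begin{equation}
\tfrac13(13C_A+35C_F)\,\ell^3-6C_F\,\ell^2+\left[(3-12\zeta_2)C_A-(21+8\zeta_2)C_F\right]\ell ,
\end{equation}
in agreement with the $z\to1$ limit of the exact NNLO result \cite{HvNM}. Third, the $n=4$ step of (\ref{rec}), which involves all three coefficients of (\ref{k3}), gives no $L^6$ term and
\begin{equation}
p_4=\frac{c^2(2b-\beta_0)}{144}L^5+\left[\frac{c^2(5u+4K)}{72}-\frac{c^3(1+\zeta_2)}{24}-\frac{c(\beta_0-b)(2\beta_0-b)}{144}\right]L^4 .
\end{equation}
This reproduces the four-loop logarithms of $P_{qg}$ found from deep-inelastic scattering in \cite{SMVV,ASV}.

The argument for (\ref{main}) extends to $t\bar tZ$ and $t\bar tH$, where the incoming quark can also convert into a gluon. Let $R^H$ and $r^H$ be the analogues of $R$ and $r$ for the ratio of the $qg$ and $gg$ channels in Higgs boson production. At order $y$ the interference between the two conversions is odd in the transverse momentum of the soft quark and integrates to zero. With a common normalization of all channels, $NF_{qg}-R^\DY F^{\LP}_{q\bar q}-R^HF^{\LP}_{gg}$ therefore has type 4. By mass factorization it becomes finite when divided by $GF^{\DY,\LP}_{q\bar q}$, so (\ref{count}) gives
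\begin{equation}
NC_{qg}=\kappa\,C^{\LP}_{q\bar q}+r^H\,C^{\LP}_{gg}+\rk_4 .
\end{equation}
We have not computed $r^H$ beyond the leading logarithms given in \cite{LoPresti}.

The accuracy of (\ref{final}) is that of three logarithms at each order in $\alpha_S$. This is weaker than NNLL accuracy of an exponent in the regime $\alpha_SL\sim1$. The first term left open is $a^2/N$ without a logarithm. There the two-loop soft region, in which a gluon can connect the soft quark to the top quarks, can make $r$ differ from $\kappa$. At LHC energies the quark-gluon channel also receives large contributions far from threshold, which (\ref{final}) does not describe. The effect of the new terms on the hadronic cross section and its scale uncertainty remains to be evaluated numerically.

\end{document}
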